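\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ftheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Nt}{\widetilde{\mathcal N}}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Hh}{\widehat{\mathbb H}}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\bh}{\widehat{\mathfrak b}}
\newcommand{\nh}{\widehat{\mathfrak n}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
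\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\udim}{udim}
\DeclareMathOperator{\hgt}{ht}

\title{On the combinatorics of Iwahori--Hecke modules\\ with modular and integral coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato identified the completions of a complex affine Hecke algebra with equivariant extension algebras on Deligne--Langlands parameter spaces. We determine the characteristics $\ell$ in which this remains true. For every reductive group and every non-zero parameter $q$, it holds at all central characters if and only if $\ell$ is pretty good. At the other primes even the equivalence of module categories fails. We also prove a version over the Witt vectors in which the parameter is deformed. Its exact range is that $\ell$ is pretty good and $e\ell>h$, where $e$ is the order of $q$ and $h$ is the Coxeter number.
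\end{abstract}

\section*{Introduction}
Let $G$ be the complex dual group of a split reductive $p$-adic group, and let $\mathbb H$ be the corresponding affine Hecke algebra, with parameter $v$. A central character of $\mathbb H$ is given by a pair $a=(s,q)$, where $s$ is semisimple and $q$ is the value of $v$. Write $\pi^a:\Nt^a\to\mathcal N^a$ for the $a$-fixed part of the Springer resolution. For simply connected $G$, Kato \cite{Ka} proved that
$$\Hh_a\cong\Ext^\sharp_{G^s}\bigl(\pi^a_*\C,\pi^a_*\C\bigr),$$
where $\Hh_a$ is the completion of $\C\otimes\mathbb H|_{v=q}$ at $s$, and $\sharp$ denotes the product over all degrees. This gives a $p$-adic analogue of Soergel's conjecture. In characteristic zero the subject is closely tied to Lusztig's work \cite{L1,L2}, and Solleveld \cite{So} has extended the result to disconnected groups, cuspidal local systems and many Bernstein blocks.

These arguments use the Chern character or the exponential map, neither of which exists over a field $k$ of characteristic $\ell>0$. For $GL_n$, the isomorphism over $k$ follows from Brundan--Kleshchev \cite{BK} and Rouquier \cite{Ro}, together with \cite{VV,Ma}. Poulain d'Andecy and Walker \cite{PW} have algebraic counterparts in types $B$ and $D$, and Kong and Li \cite{KL} give ungraded presentations of a similar shape for all Weyl groups. Our first result gives the exact range for all groups. Recall that $\ell$ is \emph{pretty good} if it is good and divides neither $|\pi_0(Z(G))|$ nor $|\pi_1([G,G])|$.

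\begin{ftheorem}[= Theorem \ref{main1}]\label{intro1}
Let $G$ be connected reductive, let $k$ be algebraically closed of characteristic $\ell$, and fix $q\in k^\times$. If $\ell$ is pretty good, then the completed Hecke algebra over $k$ satisfies
$$\Hh_a\cong\Ext^\sharp_{G^s}\bigl(\pi^a_*k,\pi^a_*k\bigr)$$
for every $s$. Otherwise there is an $s$ for which the two algebras have inequivalent categories of finite dimensional modules.
\end{ftheorem}

The $\ell$-adic Hecke algebra of a $p$-adic group needs more than this, because the cardinality of the residue field is not a Teichm\"uller representative. One has to deform $v$. Even for $GL_n$, Webster \cite{We} obtains the deformed isomorphism only in characteristic zero, and remarks that it is unclear how to match the two deformations in characteristic $\ell$. Hu and Mathas \cite{HM} change the deformation of the quiver Hecke algebra instead. We keep the geometric deformation, given by the dilation action of $\Gm$.

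\begin{ftheorem}[= Theorem \ref{main2}]\label{intro2}
Let $\OO$ be the ring of Witt vectors of $k$, let $e\le\infty$ be the order of $q$, and let $h$ be the largest Coxeter number of a simple factor of $G$. Let $\mathbf H_{a,\OO}$ be the completion of $\OO\otimes\mathbb H$ at $a$. There are isomorphisms
$$\mathbf H_{a,\OO}\cong\Ext^\sharp_{G^s\times\Gm}\bigl(\pi^a_*\OO,\pi^a_*\OO\bigr)$$
for all $s$, compatible with the commutative subalgebras and the deformation parameters, if and only if $\ell$ is pretty good and $e\ell>h$.
\end{ftheorem}

For $GL_n$ the condition reads $n<e\ell$.

The proofs have three parts. First we place both algebras in skew group rings, following ideas of \cite{L1,GKV,Ro,VV,Sa}. An isomorphism then comes from any equivariant change of coordinates which straightens certain subtori. When $v$ is fixed and $\ell$ is very good, the equivariant logarithm of Achar--Riche \cite[Proposition 5.5]{AR} can serve, so that this part of Theorem \ref{intro1} is within reach of known methods. Second, we straighten the subtori $\alpha=v$ by an Artin--Hasse exponential attached to a lift of Frobenius. We obtain the lift from the $\ell$-curvature of a connection, using Kostant's cyclic element \cite{Ko} in the manner of Drinfeld--Sokolov \cite{DS}. Third, we prove the converse in Theorem \ref{intro1} by viewing the extension algebra as a degeneration of the Hecke algebra and applying semicontinuity.

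{\bf Warning:} Our theorems concern Hecke modules. In characteristic $\ell$ these need not form a block of representations of the $p$-adic group. Both criteria quantify over all $s$, and we do not classify the individual $s$ which behave well outside the stated ranges. The converse in Theorem \ref{intro2}, unlike that in Theorem \ref{intro1}, is asserted only for compatible isomorphisms.

\section{Notations}\label{not}
{\small
\begin{itemize}
\item $G\supset B\supset T$ : a connected reductive group over $\C$, a Borel subgroup and a maximal torus;
\item $X$, $Y$, $W$ : the characters and cocharacters of $T$, and the Weyl group, whose longest element is $w_0$;
\item $\Phi\supset\Phi^+\supset\Delta$ : the roots, the roots of $B$ and the simple roots;
\item $h$ : the largest Coxeter number of a component of $\Phi$ (and $h=1$ if $\Phi=\emptyset$);
\item $\Xt:=X\oplus\Z\delta$ : the character group of $T\times\Gm$; we also view $X$ as $\Xt/\Z\delta$;
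\item $\theta_\lambda$ : the element $\lambda$ in a group ring; $v:=\theta_\delta$ and $u_\lambda:=1-\theta_{-\lambda}$;
\item $k$, $\OO$, $[\,\cdot\,]$ : an algebraically closed field of characteristic $\ell>0$, its ring of Witt vectors and the Teichm\"uller map;
\item $a=(s,q)$ : an element of $\Hom(X,k^\times)\times k^\times$; $e\in\{1,2,\dots,\infty\}$ is the order of $q$;
\item $\Phi_0:=\{\alpha\in\Phi;\ \alpha(s)=1\}$ and $\Sigma:=\Phi_0\cup\{\alpha-\delta;\ \alpha\in\Phi,\ \alpha(s)=q\}\subset\Xt$;
\item $\Gamma\supset W_0$ : the stabilizer of $s$ in $W$ and the Weyl group of $\Phi_0$;
\item $\pi:\Nt\to\mathcal N$, $\mathcal B$, $Z$ : the Springer resolution, the flag variety and the Steinberg variety; $\Gm$ dilates $\mathcal N$ with weight $-\delta$;
\item $G^s$, $\mathcal B^s$, $\Nt^a$, $Z^a$ : the centralizer and the fixed loci, formed after embedding the finitely generated group $\langle s(X),q\rangle\subset k^\times$ into $\C^\times$; they do not depend on the embedding, and $G^s$ may be disconnected;
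\item $D^\sharp:=\prod_{n\in\Z}D^n$ : the completion of a graded algebra $D$ that is bounded below;
\item $A\text{-Nil}$ : the category of finite dimensional continuous $A$-modules.
\end{itemize}}

\section{Statement of the results}
\begin{definition}
The affine Hecke algebra $\mathbb H$ is the free left $\Z[\Xt]$-module on $\{T_w\}_{w\in W}$, in which $\Z[\Xt]$ is a subring, $T_xT_y=T_{xy}$ when the lengths add, and
$$(T_{s_\alpha}+1)(T_{s_\alpha}-v)=0,\qquad T_{s_\alpha}f-s_\alpha(f)T_{s_\alpha}=(v-1)\frac{f-s_\alpha f}{u_\alpha}$$
for $\alpha\in\Delta$ and $f\in\Z[\Xt]$. For $\Lambda=\OO$ or $k$, let $\mathbf H_{a,\Lambda}$ be the completion of $\Lambda\otimes\mathbb H$ at the maximal ideal of the central subring $\Lambda[\Xt]^W$ defined by $a$. Put $\Hh_a:=\mathbf H_{a,k}/(v-q)$.
\end{definition}

For a coefficient ring $\Lambda$, define graded algebras under the Yoneda product by
$$\mathbf E_\Lambda:=\Ext^\bullet_{G^s\times\Gm}(\pi^a_*\Lambda,\pi^a_*\Lambda),\qquad E_\Lambda:=\Ext^\bullet_{G^s}(\pi^a_*\Lambda,\pi^a_*\Lambda).$$
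Finitely many negative degrees may occur.

The prime $\ell$ is \emph{pretty good} if $X/\Z\Psi$ and $Y/\Z\Psi^\vee$ have no $\ell$-torsion for every subset $\Psi\subset\Phi$. Equivalently, $\ell$ is good and this holds for $\Psi=\Phi$ \cite[\S2]{He}. The first form shows that the condition passes to subsystems.

\begin{theorem}\label{main1}
Fix $q\in k^\times$. The following conditions are equivalent:
\begin{enumerate}
\item $\ell$ is pretty good;
\item for every $s$, the topological $k$-algebras $\Hh_a$ and $E_k^\sharp$ are isomorphic;
\item for every $s$, the $k$-linear categories $\Hh_a\text{\rm -Nil}$ and $E^\sharp_k\text{\rm -Nil}$ are equivalent.
\end{enumerate}
\end{theorem}

We call an isomorphism of topological $\Lambda$-algebras $\mathbf H_{a,\Lambda}\to\mathbf E^\sharp_\Lambda$ \emph{compatible} if it maps the closure of $\Lambda[\Xt]$ onto $H^\sharp_{G^s\times\Gm}(\Nt^a,\Lambda)$, and the ideal $(v-[q])$ onto $(\delta)$.

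\begin{theorem}\label{main2}
Fix $q\in k^\times$, and let $\Lambda=\OO$ or $k$. A compatible isomorphism $\mathbf H_{a,\Lambda}\cong\mathbf E^\sharp_\Lambda$ exists for every $s$ if and only if $\ell$ is pretty good and $e\ell>h$. In that case it can be chosen so that
$$v\mapsto[q]\AH(\delta),\qquad\text{where }\AH(\delta):=\exp\Bigl(\sum_{j\ge0}\delta^{\ell^j}/\ell^j\Bigr).$$
\end{theorem}

\begin{corollary}\label{cor}
Let $\ell$ be pretty good.
\begin{enumerate}
\item The simple $k\otimes\mathbb H$-modules with central character $a$ are in bijection with the indecomposable summands of $\pi^a_*k$ in $D^b_{G^s}(\mathcal N^a,k)$, taken up to isomorphism and shift.
\item Assume that $e\ell>h$, and let $\tilde q\in\OO$ be any lift of $q$. Then $\mathbf H_{a,\OO}/(v-\tilde q)\cong\mathbf E^\sharp_\OO/(\delta-c)$, where $c\in\ell\OO$ is defined by $[q]\AH(c)=\tilde q$.
\end{enumerate}
\end{corollary}

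\section{Convolution algebras}\label{conv}
In this section $\ell$ is arbitrary. Let $M$ be $\Xt$ or $X$; in the second case $\delta=0$. Let $K_\Lambda$ be the completion of $\Lambda[M]$ at the augmentation ideal, and let $R_\Lambda:=\Sym(M\otimes\Lambda)$. We give $M$ degree one, and accordingly halve cohomological degrees.

Let $D$ be $K_\Lambda$ with $c_\lambda:=u_\lambda$, or one of $R_\Lambda$, $R^\sharp_\Lambda$ with $c_\lambda:=\lambda$. We require that $D$ is a domain and that $c_\alpha\ne0$ for all $\alpha\in\Phi$. Put
$$P:=\prod_{t\in Ws}D1_t,\qquad w(f1_t):=w(f)1_{wt},$$
and let $Q$ be the total ring of fractions of $P$. For $\alpha\in\Phi$, define $\varepsilon_\alpha,\eta_\alpha\in P$ by
$$\varepsilon_\alpha1_t:=\begin{cases}c_{\alpha-\delta}1_t&(\alpha(t)=q)\\1_t&(\alpha(t)\ne q),\end{cases}\qquad
\eta_\alpha1_t:=\begin{cases}c_\alpha1_t&(\alpha(t)=1)\\1_t&(\alpha(t)\ne1).\end{cases}$$
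Then $w(\varepsilon_\alpha)=\varepsilon_{w\alpha}$ and $w(\eta_\alpha)=\eta_{w\alpha}$. Let $\cA(D)\subset Q\rtimes W$ be the subring generated by $P$ and the elements
$$\sigma_\alpha:=\varepsilon_\alpha(1+s_\alpha)\eta_\alpha^{-1}\qquad(\alpha\in\Delta).$$
It depends on $\varepsilon_\alpha$ and $\eta_\alpha$ only through the ideals that they generate. Note that $\sigma_\alpha f-s_\alpha(f)\sigma_\alpha\in P$ for $f\in P$.

We also use the generators $\tau_\alpha\in\sigma_\alpha+P$ given by $\tau_\alpha1_t:=\sigma_\alpha1_t$ if $\alpha(t)=1$, and $\tau_\alpha1_t:=\varepsilon_\alpha s_\alpha1_t$ otherwise. Let $\tau_w$ be their product along a fixed reduced word for $w$. Let $\varepsilon_w$ and $\eta_w$ be the products of the $\varepsilon_\alpha$ and of the $\eta_\alpha$ over $\{\alpha>0;\ w^{-1}\alpha<0\}$. Then
\begin{equation}\label{tri}
\tau_w\in P^\times\varepsilon_w\eta_w^{-1}w+\sum_{x<w}Qx.
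\end{equation}
In particular the $\tau_w$ are linearly independent over $P$.

\begin{lemma}\label{hecke}
Let $\Lambda=\OO$ or $k$. The ring $\cA(K_\Lambda)$ is $\mathbf H_{a,\Lambda}$ if $M=\Xt$, and $\mathbf H_{a,\Lambda}/(v-[q])$ if $M=X$. It has the left $P$-basis $\{\tau_w\}$.
\end{lemma}
\begin{proof}
The Demazure--Lusztig operators give a homomorphism from $\mathbb H$ to the ring $\Z[\Xt][u_\alpha^{-1};\alpha\in\Phi]\rtimes W$ with
$$v-T_{s_\alpha}\mapsto u_{\alpha-\delta}(1+s_\alpha)u_\alpha^{-1}.$$
The completion of $\Lambda[\Xt]$ is the product of its completed local rings at the points $(t,q)$, $t\in Ws$. The map $\theta_\lambda\mapsto\sum_t[\lambda(t,q)]\theta_\lambda1_t$ identifies it $W$-equivariantly with $P$. Under this map $u_{\alpha-\delta}$ and $u_\alpha$ become unit multiples of $\varepsilon_\alpha$ and $\eta_\alpha$. Hence the completed Hecke algebra maps onto $\cA(K_\Lambda)$, and $\tau_w$ is the image of a unit multiple of $T_w$ plus shorter terms. The map is injective by (\ref{tri}). The same argument applies after setting $v=[q]$.
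\end{proof}

The next lemma is an integral form of computations in \cite{VV,Sa}.

\begin{lemma}\label{ext}
The ring $\cA(R_\Z)$ is $\mathbf E_\Z$ if $M=\Xt$, and $E_\Z$ if $M=X$. The subring $P$ is the equivariant cohomology of $\Nt^a$, on which $\cA(R_\Z)$ acts in the evident way. The $\tau_w$ form a left $P$-basis, and the $1_t\tau_w$ are homogeneous. Moreover, $\mathbf E_\Lambda=\mathbf E_\Z\otimes\Lambda$ and $E_\Lambda=E_\Z\otimes\Lambda$.
\end{lemma}
\begin{proof}
The extension algebra is the equivariant Borel--Moore homology of $Z^a$ under convolution. This is \cite[Theorem 8.6.7]{CG}, whose proof uses only the formalism of the six operations and so applies equivariantly and with any coefficients.

The $G^s$-orbits on $\mathcal B^s$ are open and closed, and they are indexed by the image $t\in Ws$ of $s$ in the abstract Cartan group. The stabilizer of a $T$-fixed point is connected and solvable, with maximal torus $T$. Since $\Nt^a$ is a vector bundle over $\mathcal B^s$, its equivariant cohomology is $P$.

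Let $Z_w\subset Z$ be the locus where the two flags are in relative position $w$. The first projection makes $Z_w^a$ a bundle of affine spaces over $\mathcal B^s$. Its homology is therefore even, and free over $P$ on the fundamental class. So the long exact sequences for the Bruhat filtration of $Z^a$ break into short ones. This proves freeness and the assertion on coefficients.

For $\alpha\in\Delta$, let $P_\alpha\supset B$ be the corresponding minimal parabolic subgroup, and let $\mathfrak n_\alpha$ be the Lie algebra of its unipotent radical. The divisor $i:V:=G\times_B\mathfrak n_\alpha\hookrightarrow\Nt$ has normal weight $\alpha-\delta$. The map $p:V\to V':=T^*(G/P_\alpha)$ is a $\mathbb P^1$-bundle with relative tangent weight $-\alpha$, and $\overline{Z_{s_\alpha}}=V\times_{V'}V$. Now take fixed points. Over the orbit $t$, the map $i$ has codimension one if $\alpha(t)=q$, and is an isomorphism otherwise. The map $p$ is a $\mathbb P^1$-bundle where $\alpha(t)=1$. Elsewhere it is a double cover whose involution acts on $P$ by $s_\alpha$. Thus the fundamental class of $(\overline{Z_{s_\alpha}})^a$ acts on $P$ by $i_*p^*p_*i^*$, which is $\sigma_\alpha$ up to a sign on each factor.

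If the lengths of $x$ and $y$ add, then $Z_x\times_{\Nt}Z_y$ is a transverse fibre product and maps isomorphically onto $Z_{xy}$. Both properties pass to fixed points. Hence the product of the above classes along a reduced word for $w$ is supported on $\bigcup_{x\le w}Z_x^a$, and restricts to the fundamental class of $Z^a_w$. These products form a basis, and so do the $\tau_w$. By (\ref{tri}) and the faithfulness of the action of $Q\rtimes W$ on $Q$, the convolution algebra acts faithfully on $P$. Homogeneity is read off from this action.
\end{proof}

\begin{lemma}\label{filt}
The algebra $\Hh_a$ has a complete decreasing multiplicative filtration with $\gr\Hh_a=E_k$, matching the idempotents $1_t$. It is a good filtration of the left $K_k$-module $\Hh_a$ with respect to the augmentation ideal.
\end{lemma}
\begin{proof}
Take $M=X$ and $D=K_\OO$, with augmentation ideal $I$. The $I$-adic valuation filters $Q\rtimes W$. We have $\gr K_\OO=R_\OO$, and the leading term of $u_\lambda$ is $\lambda$. So the leading term of $1_t\tau_w$ is the element of the same name in $E_\OO$, say of degree $d(t,w)$. These leading terms are independent. Hence the $j$-th step of the induced filtration on $\cA(K_\OO)$ is $\bigoplus I^{j-d(t,w)}1_t\tau_w$, and the associated graded ring is $E_\OO$. Now reduce modulo $\ell$.
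\end{proof}

\section{Frobenius lifts and related constructions}\label{frob}
Let $M$ be a lattice and $R:=\Sym(M\otimes\Z_\ell)$. A \emph{Frobenius lift} is a linear map $\varphi$ from $M\otimes\Z_\ell$ to the degree $\ell$ part of $R$ such that $\varphi(\lambda)\equiv\lambda^\ell\pmod\ell$. It extends to a ring endomorphism of $R$ which lifts the Frobenius map. We say that $\varphi$ \emph{preserves} $\beta$ if $\varphi(\beta)\in\beta R$.

The following proposition is the main step towards Theorem \ref{main2}. Its notation is independent of \S\ref{not}.

\begin{proposition}\label{key}
Let $\Psi$ be an irreducible reduced root system with Coxeter number $h$, and let $\ell$ be good for $\Psi$. Let $M:=\Z\Psi\oplus\Z\delta$, and let $\nu:M\to\Z$ be a homomorphism such that $e:=\nu(\delta)$ satisfies $e\ell>h$. Then there is a Frobenius lift with $\varphi(\delta)=\delta^\ell$ which preserves every $\beta\in\Psi+\Z\delta$ with $|\nu(\beta)|\le1$.
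\end{proposition}
\begin{proof}
We may assume that $\ell\nmid h$. Indeed, if a good prime $\ell$ divides $h$, then $\Psi$ is classical and $e\ell\ge h+\ell$. Embed $\Psi$ as a Levi subsystem in the next system of its series. The new Coxeter number is $h+1$ in type $A$, and $h+2$ in the other types, where $\ell$ is odd. It lies strictly between $h$ and $h+\ell$. Extend $\nu$, solve the problem for the larger system, and apply a linear retraction onto $M$.

So $\ell$ is very good. After acting by the affine Weyl group, we may also assume that $\nu\ge0$ on the simple affine roots $\alpha_0,\dots,\alpha_n$.

Let $\g\supset\mathfrak b\supset\mathfrak t$ be the split adjoint Lie algebra of type $\Psi$ over $\Z_\ell$, with Borel and Cartan subalgebras. We use two standard facts in very good characteristic \cite{Sp,SS}: the reduction of $\g$ has a non-degenerate invariant form, and a regular nilpotent element has an $n$-dimensional centralizer in it.

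Put $\gh:=\g[z^{\pm1}]$, $d:=z\partial_z$ and $\bh:=\mathfrak b\oplus z\g[z]=\mathfrak t\oplus\nh$. Let $\gh_m$ be the part of height $m$, where $z$ has height $h$. Let $\mathfrak m\subset\nh$ be the sum of the root spaces, real or imaginary, on which $\nu\ge2$. It is an ideal of $\bh$. Let $N_0,\dots,N_n$ be the Chevalley generators of $\nh$, and let $y\in\mathfrak t\otimes R$ be defined by $\alpha(y)=\alpha$ for $\alpha\in\Psi$. Set
$$N:=\sum_{i=0}^nN_i,\qquad x:=y+N,\qquad\nabla:=\delta d+x.$$
A subscript $R$ denotes extension of scalars. We grade $\gh_R$ by the sum of the height and the polynomial degree, so that $\nabla$ has degree one. We write $N(c)$ for the value of $N$ at $z=c$.

\smallskip
\emph{Step 1. The kernel $\mathfrak z$ of $\ad x$ on $\g\otimes R[z]$ commutes with every base change of $R[z]$, has rank $n$, and lies in $\bh_R$.}

Modulo the maximal graded ideal of $R[z]$, the element $x$ is regular nilpotent. So the cokernel of $\ad x$ is generated by $n$ elements. Its generic rank is at least $n$, and hence it is free of rank $n$. This gives the first two assertions. At $z=0$ the element $x$ lies in $\mathfrak b$ and is generically regular semisimple, so its centralizer lies in $\mathfrak b$.

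\smallskip
\emph{Step 2. Over $\overline{\mathbb F}_\ell$, the centralizer $\mathfrak c$ of $N(1)$ is the Lie algebra of a maximal torus.}

By Step 1 we have $\dim\mathfrak c=n$, so it suffices to show that $N(1)$ is semisimple. As $\ell\nmid h$, the grading of $\g$ by height modulo $h$ comes from an automorphism. Both Jordan components of $N(1)$ therefore have the form $\sum c_iN_i(1)$. The condition that such an element commutes with $N(1)$ forces $c_i=c_j$ for adjacent nodes $i,j$. Thus $N(1)$ is semisimple or nilpotent.

Suppose that it is nilpotent. Each $N(c)$ with $c\ne0$ is conjugate to a multiple of $N(1)$, so by Step 1 the whole line $c\mapsto N(c)$ lies in the regular nilpotent orbit. By dimension, the tangent space of this orbit at $N(0)$ is $[\g,N(0)]$. But this space does not contain the lowest root vector, which is the direction of the line.

\smallskip
\emph{Step 3. We have $\delta\,\nh_R\subset[\nabla,\bh_R]+\mathfrak m_R$.}

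For $\xi\in\mathfrak z$ we have $[\nabla,\xi]=\delta\,d\xi$. So it suffices to prove that $\nh_R=[\nabla,\bh_R]+d\mathfrak z+\mathfrak m_R$. By Step 1 and the graded Nakayama lemma, this follows from the equalities
\begin{equation}\label{span}
\gh_m=[N,\gh_{m-1}]+d\mathfrak c_m+(\mathfrak m\cap\gh_m)\qquad(m\ge1)
\end{equation}
over $\overline{\mathbb F}_\ell$, where $\mathfrak c_m$ is the centralizer of $N$ in $\gh_m$. Evaluation at $z=1$ identifies $\gh_m$ with the part of $\g$ of height $m$ modulo $h$.

Suppose first that $\ell\nmid m$. By Step 2 we have $\gh_m=\mathfrak c_m\oplus[N,\gh_{m-1}]$ and $[\g,\mathfrak c]=[\g,N(1)]$. Let $\rho^\vee\in\mathfrak t$ be the sum of the fundamental coweights. For $\xi\in\mathfrak c_m$ we get
$$m\xi=h\,d\xi+[\rho^\vee,\xi]\in d\mathfrak c_m+[N,\gh_{m-1}],$$
which proves (\ref{span}).

Suppose next that $\ell\mid m$, so that $em>h$. The invariant form identifies the dual of $\gh_m$ with $\gh_{-m}$. Let $\zeta\in\gh_{-m}$ be orthogonal to the right hand side of (\ref{span}). Then $\zeta(1)\in\mathfrak c$, and $\zeta$ involves only roots $-\beta$ with $\hgt\beta=m$ and $\nu(\beta)\le1$. The function $e\cdot\hgt-h\cdot\nu$ vanishes on $\delta$, so it is a cocharacter of the adjoint torus. It is at least $em-h>0$ on each of these $\beta$. Hence $\zeta(1)$ is nilpotent. It is also semisimple by Step 2, so $\zeta=0$.

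\smallskip
\emph{Step 4. Construction of $\varphi$.}

Over $R/\ell$, the Lie algebra spanned by $d$ and $\bh$ is restricted, with $d^{[\ell]}=d$, and $\nh$ is a restricted ideal. The $\ell$-curvature
$$\psi:=\nabla^{[\ell]}-\delta^{\ell-1}\nabla\in\bh_{R/\ell}$$
commutes with $\nabla$. A root $\alpha\in\Psi$ takes the value $\alpha^\ell-\delta^{\ell-1}\alpha$ on its $\mathfrak t$-component.

Modulo $\delta$, the element $\psi$ commutes with $x$. By Step 1 it has a lift of the form $\psi_0+\delta\psi_1$, with $\psi_0\in\mathfrak z$ and $\psi_1\in\bh_R$. The bracket
$$[\nabla,\psi_0+\delta\psi_1]=\delta\bigl(d\psi_0+[\nabla,\psi_1]\bigr)$$
vanishes modulo $\ell$, so it lies in $\ell\delta\,\nh_R$. By Step 3 we can correct the lift by an element of $\ell\,\bh_R$, and obtain a lift $\xi\in\bh_R$ of $\psi$ such that
\begin{equation}\label{flat}
[\nabla,\xi]\in\mathfrak m_R.
\end{equation}
We may take $\xi$ homogeneous of degree $\ell$. Let $\xi_0$ be its $\mathfrak t$-component. With the convention $\delta(\xi_0)=0$, put
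$$\varphi(\lambda):=\lambda(\xi_0)+\delta^{\ell-1}\lambda.$$
This is a Frobenius lift with $\varphi(\delta)=\delta^\ell$.

\smallskip
\emph{Step 5. If $\beta$ is a positive real root with $\nu(\beta)\le1$, then $\beta(\xi_0)\in\beta R$.}

The ring $R/\beta$ is a domain of characteristic zero, and we work over its fraction field $F$. The only affine roots which vanish on $H:=\delta d+y$ are $\pm\beta$. For any element $H$ of $Fd\oplus\mathfrak t_F$ with this property, successive conjugations by exponentials of elements of $\nh_F$ bring $H+N$ to the form $H+cN_\beta$, modulo terms of arbitrarily large height. Here $N_\beta$ is a root vector.

We claim that $c\ne0$, by induction on $\hgt\beta$. If $\beta$ is simple, its component in $N$ is not changed by the conjugations. Otherwise choose $i$ such that $s_i\beta$ is positive and of smaller height. Let $N_i^-$ be the Chevalley generator opposite to $N_i$, and let $\mathfrak p:=\bh_F\oplus FN_i^-$. Since $H+cN_\beta$ is a Jordan decomposition, we have $c=0$ if and only if $\ad(H+N)$ is semisimple on $(Fd\oplus\mathfrak p)/z^j\mathfrak p$ for all large $j$. The same criterion applies to $s_iH$ and $s_i\beta$. For $b\in F$ we have
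$$\exp(b\ad N_i^-)(H+N)=H-b\alpha_i^\vee+N+b(\alpha_i(H)-b)N_i^-,$$
which equals $s_iH+N$ when $b=\alpha_i(H)$. The claim follows.

The conjugations by $\exp\nh_F$ preserve $\mathfrak m_F$ and do not change $\xi_0$. After applying them, the $\beta$-component of $[\nabla,\xi]$ is $-c\,\beta(\xi_0)N_\beta$. It vanishes by (\ref{flat}), so $\beta(\xi_0)=0$ in $F$.

Every root in the statement is, up to sign, one of these $\beta$. This completes the proof.
\end{proof}

We return to the notation of \S\ref{not}. Put $\partial_\alpha:=\alpha^{-1}(1-s_\alpha)$, and let $\partial_w$ be the product of these operators along a reduced word. We use Demazure's theorem \cite{De}: the equation $\partial_{w_0}(f)=1$ is solvable in $\Sym(X\otimes\Z_\ell)$, or equivalently in $\Sym(X\otimes k)$, if and only if $\ell$ is not a \emph{torsion prime}. The torsion primes are the primes for which $Y/\Z\Phi^\vee$ has torsion, together with the bad primes of the components of $\Phi$, except that $C_n$ does not contribute $2$ and $G_2$ does not contribute $3$.

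\begin{lemma}\label{lift}
Let $\ell$ be pretty good. Consider one of the following cases:
\begin{itemize}
\item[\rm(a)] $M=X$ and $S=\Phi$;
\item[\rm(b)] $M=\Xt$, $S=\Sigma$ and $e\ell>h$.
\end{itemize}
Then there is a $\Gamma$-equivariant Frobenius lift on $M$ with $\varphi(\delta)=\delta^\ell$ which preserves every element of $S$.
\end{lemma}
\begin{proof}
We first ignore equivariance. Let $\Phi'$ be a subsystem of $\Phi$, with components $\Psi_j$. Then $\ell$ is good for each $\Psi_j$, and $\bigoplus\Z_\ell\Psi_j$ is a direct summand of $X\otimes\Z_\ell$. Apply Proposition \ref{key} with $\nu(\Psi_j)=0$ and $\nu(\delta)$ large, and set $\delta=0$. This gives a Frobenius lift on $\Z\Phi'$ which preserves $\Phi'$. A Frobenius lift extends from a direct summand, by taking $\ell$-th powers on a basis of a complement. This settles (a).

In case (b), take $\Phi':=\{\alpha\in\Phi;\ \alpha(s)\in q^\Z\}$. Choose a homomorphism $\mu:\Z\Phi'\to\Z$ with $\alpha(s)=q^{\mu(\alpha)}$, and embed $\Z\Phi'$ in $\Xt$ by $\iota(\alpha):=\alpha-\mu(\alpha)\delta$. If $e=\infty$, then $\Sigma\subset\iota(\Phi')$, and the previous paragraph suffices.

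If $e<\infty$, then $\ell\nmid e$. Put $\delta':=-e\delta$, and let $\nu:\Xt\to\Z$ be minus the coefficient of $\delta$. Then $\Sigma\subset\iota(\Phi')+\Z\delta'$, $\nu(\Sigma)\subset\{0,1\}$ and $\nu(\delta')=e$. The Coxeter number of $\Psi_j$ is at most $h$, because the height of a positive root in $\Psi_j$ is at most its height in $\Phi$. So Proposition \ref{key} applies to each $\iota(\Z\Psi_j)\oplus\Z\delta'$. The resulting lifts agree on $\delta'$. They define a lift on a direct summand of $\Xt\otimes\Z_\ell$, which we extend. Adding $(1-(-e)^{\ell-1})\delta^{\ell-1}\lambda$ to $\varphi(\lambda)$ achieves $\varphi(\delta)=\delta^\ell$.

To make $\varphi$ equivariant, let $\mathcal D$ be the $R$-module of linear maps $\chi:M\to R$ with $\chi(\beta)\in\beta R$ for all $\beta\in S$. The group $\Gamma$ acts on $\mathcal D$. For $\alpha\in\Phi_0$, the element
$$(\chi-s_\alpha\chi)(\lambda)=\chi(\lambda)-s_\alpha(\chi(\lambda))+\langle\lambda,\alpha^\vee\rangle s_\alpha(\chi(\alpha))$$
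is divisible by $\alpha$. It is divisible by $\alpha^2$ if $\lambda=\pm\alpha$. For any other $\lambda\in S$ it is divisible by $\alpha\lambda$, as $\alpha$ and $\lambda$ are coprime. So $\partial_\alpha$ preserves $\mathcal D$, and hence so does the longest Demazure operator of $W_0$,
$$\partial=\Bigl(\prod_{\alpha\in\Phi_0\cap\Phi^+}\alpha\Bigr)^{-1}\sum_{w\in W_0}\det(w)\,w.$$
Since $\ell$ is not a torsion prime for $(X,\Phi_0)$, there is a homogeneous $f\in R$ with $\partial(f)=1$. Then $\partial(f\varphi)\in\mathcal D$ is $W_0$-invariant and sends $\delta$ to $\delta^\ell$. It is congruent to $\varphi$ modulo $\ell$, because the Frobenius map is invariant. Finally, the order of $\Gamma/W_0=\pi_0(G^s)$ divides $|\pi_1([G,G])|$ \cite[II.4]{SS}, which is prime to $\ell$. So we may average over this group.
\end{proof}

\begin{proposition}\label{iso}
In both cases of Lemma \ref{lift} there is an isomorphism $\cA(K_\OO)\cong\cA(R_\OO^\sharp)$. It matches the subrings $P$ and the idempotents $1_t$, and it sends $\theta_\delta\in K_\OO$ to $\AH(\delta)$.
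\end{proposition}
\begin{proof}
For $\lambda\in M$, put
$$\Exp(\lambda):=\exp\Bigl(\sum_{j\ge0}\varphi^j(\lambda)/\ell^j\Bigr)\in R^\sharp_{\mathbb Q_\ell}.$$
This series is integral by Dwork's argument, which we recall. The series $f=\Exp(\lambda)$ satisfies $\varphi(f)=f^\ell\exp(-\ell\lambda)$, and $\exp(-\ell\lambda)\in1+\ell R^\sharp$. Suppose that the part $f'$ of $f$ in degrees less than $m$ is integral, and let $f_m$ be the part of degree $m$. Comparing the terms of degree $m$ gives $\ell f_m\equiv(\varphi(f')-f'^\ell)_m\equiv0$ modulo $\ell R$. So $f_m$ is integral.

The map $\Exp$ takes sums to products, and $\Exp(\lambda)=1+\lambda+\cdots$. It therefore defines a $\Gamma$-equivariant isomorphism $K_\OO\to R^\sharp_\OO$ with $\theta_\lambda\mapsto\Exp(\lambda)$. For $\beta\in S$, every $\varphi^j(\beta)$ is divisible by $\beta$, and $R/\beta$ is torsion free. Hence $u_\beta$ is sent to a unit multiple of $\beta$.

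Use the conjugate of this isomorphism by $w$ on the factor $1_{ws}$. We obtain a $W$-equivariant isomorphism between the two rings $P$, which matches the ideals $(\varepsilon_\alpha)$ and $(\eta_\alpha)$. It therefore matches the rings $\cA$.
\end{proof}

\section{Proof of Theorem \ref{main1}}
Here $M=X$. By Lemma \ref{ext} we have $\cA(R^\sharp_\OO)=E^\sharp_\OO$. So (1) implies (2), by Lemma \ref{hecke} and Proposition \ref{iso} reduced modulo $\ell$. Clearly (2) implies (3). It remains to prove that (3) implies (1).

Write $A:=\Hh_a$ and $E:=E_k=\gr A$. The algebras $A$ and $E^\sharp$ are complete with respect to their radicals, and their quotients by powers of the radicals are finite dimensional. The basic algebra of such an algebra is determined by its category of finite dimensional modules. Thus (3) says that $A$ and $E^\sharp$ are Morita equivalent for every $s$.

\subsection*{The case $q=1$}
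Take $s=1$. Then $A=K_k\rtimes W$ and $E=R_k\rtimes W$. Let $J$ be the radical of $A$, so that $J':=\gr J$ is the graded radical of $E$. We have
$$\gr([A,A]+J^m)\supset[E,E]+J'^m$$
for all $m$. The codimension of each side is finite and is a Morita invariant, so the two sides are equal. It follows that $\gr[A,A]=[E,E]$.

Fix $w\in W$, and let $I_w\subset K_k$ be the ideal generated by all $f-wf$. Since $[f,gw]=g(f-wf)w$, we have $I_ww\subset[A,A]$. So the image of $R_kw$ in $E/[E,E]$ is a graded quotient of $R_k/\gr I_w$. The Krull dimension of this ring is the rank of $X/(1-w)X$.

On the other hand, decompose $E/[E,E]$ by conjugacy classes of $W$. This shows that the same image is the space of coinvariants of $S_w:=\Sym\bigl((X/(1-w)X)\otimes k\bigr)$ under the centralizer of $w$. It is a finite module over the invariants of $S_w$. It has full support, because $S_w$ surjects onto the functions on any orbit, and these have non-zero coinvariants. So its Hilbert function has the same order of growth as that of $S_w$. We conclude that $1-w$ has the same rank over $k$ as over $\mathbb Q$.

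Given $\Psi\subset\Phi$, let $\Psi'$ be a base of the root subsystem that it generates under reflections. Then $\Z\Psi=\Z\Psi'$ and $\Z\Psi^\vee=\Z\Psi'^\vee$. Let $w$ be the product of the reflections in $\Psi'$. Then $1-w$ has rank $|\Psi'|$ over $\mathbb Q$, and hence over $k$. Its image lies in the span of $\Psi'$, and its kernel contains the annihilator of $\Psi'^\vee$. So both $\Psi'$ and $\Psi'^\vee$ are independent modulo $\ell$. Thus $\ell$ is pretty good.

\subsection*{The case $q\ne1$}
For a finitely generated module $\Pi$ over $A$ or $E^\sharp$, let $\rk\Pi$ be its rank over $K_k$ or $R_k^\sharp$, embedded diagonally in $P$. We write $\dim$ for Krull dimension.

\begin{lemma}\label{rigid}
Assume that $A$ and $E^\sharp$ are Morita equivalent.
\begin{enumerate}
\item For every indecomposable projective $A$-module $\Pi$, there is an idempotent $f\in E$ of degree zero with $\rk E^\sharp f=\rk\Pi$.
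\item The quotients by the two-sided ideals generated by $1-1_s$ satisfy $\dim A/(1-1_s)=\dim E/(1-1_s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Decompose the $1_t$ into primitive orthogonal idempotents of degree zero in $E$. These remain primitive in $E^\sharp$. Let $f_1,\dots,f_r$ represent their equivalence classes. By Lemma \ref{filt}, the decomposition lifts to a decomposition of the $1_t$ in $A$. Equivalent idempotents have equivalent lifts: an equivalence can be given by homogeneous elements, and products of lifts of these are invertible in the corner rings by completeness. So every indecomposable projective $A$-module is a summand of some $A\tilde f_i$, where $\tilde f_i$ lifts $f_i$. We have $\rk A\tilde f_i=\rk E^\sharp f_i$, since a homogeneous basis of $Ef_i$ lifts to a basis of $A\tilde f_i$.

We compare uniform dimensions, which are Morita invariants. The ring $A$ is an order in the simple ring $Q\rtimes W$, whose simple module is $Q$. So $A$ is prime, and its projective modules satisfy $\udim\Pi=\rk\Pi/|Ws|$. Hence $E^\sharp$ is prime as well. It is finite and torsion free over a central domain, namely the completed image of $R_\Z^\Gamma\otimes k$ in $R_k$. Passing to the fraction field of this domain turns $E^\sharp$ into a simple Artinian ring. The module $H^\sharp_{G^s}(\Nt^a,k)$ shows that the simple module of this ring has rank at most $|Ws|$. So projective $E^\sharp$-modules satisfy $\udim\Pi\ge\rk\Pi/|Ws|$.

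Let $\Pi_1,\dots,\Pi_r$ be the indecomposable projective $A$-modules. We obtain
$$\sum_i\udim\Pi_i\le\sum_i\udim A\tilde f_i\le\sum_i\udim E^\sharp f_i.$$
The outer terms are equal by Morita invariance. So the $A\tilde f_i$ are exactly the $\Pi_i$, which proves the first assertion.

For $I\subset\{1,\dots,r\}$, the ring $\gr\bigl(A/(\tilde f_i;\,i\in I)\bigr)$ is a quotient of $E/(f_i;\,i\in I)$. Thus
$$\dim A/(\tilde f_i;\,i\in I)\le\dim E/(f_i;\,i\in I).$$
The sums of the two sides over all $I$ are equal, again by Morita invariance. So equality holds for each $I$. Now take for $I$ the set of classes which occur in $1-1_s$.
\end{proof}

We first show that $\ell$ is not a torsion prime. Take $s=1$. Then the $\tau_\alpha\in A$ are the idempotent Demazure operators of $K$-theory. So $\tau_{w_0}$ is an idempotent, and $A\tau_{w_0}=K_k\tau_{w_0}$ has rank one. The algebra $E$ is the nil-Hecke algebra $\bigoplus_wR_k\partial_w=\bigoplus_w\partial_wR_k$. By Lemma \ref{rigid} (1) it has a graded projective module which is free of rank one over $R_k$. A homogeneous generator is killed by all $\partial_\alpha$, $\alpha\in\Delta$, for degree reasons. So this module is the polynomial representation $R_k$, and the map $E\to R_k$, $\xi\mapsto\xi(1)$, splits. The image of $1$ under a splitting is killed on the left by all $\partial_\alpha$, so it has the form $\partial_{w_0}f$. Then $\partial_{w_0}(f)=1$, as required.

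Suppose now that $\ell$ is not pretty good. As it is not a torsion prime, one of the following holds.
\begin{itemize}
\item The simple roots satisfy a non-trivial linear relation in $X\otimes k$. Let $\Delta_1$ be the union of the components of $\Delta$ involved in it. The Cartan matrix of each of these components is singular modulo $\ell$.
\item There is a component of type $C_n$ ($n\ge2$) with $\ell=2$, or of type $G_2$ with $\ell=3$. Let $\Delta_1$ consist of its long simple root.
\end{itemize}
Put $\Delta_0:=\Delta\setminus\Delta_1$. Choose $s$ with $\alpha(s)=1$ on $\Delta_0$ and $\alpha(s)=q$ on $\Delta_1$. Let $r_1$ be the dimension of the span of $\Delta_1$ in $X\otimes k$. Let $r_2$ be the rank of the lattice spanned by $\Delta_1$ and the $s_\alpha\Delta_1$, $\alpha\in\Delta_0$. In both cases $r_1<r_2$, and
\begin{equation}\label{div}
\langle\beta,\alpha^\vee\rangle\equiv0\pmod\ell\qquad(\beta\in\Delta_1,\ \alpha\in\Delta_0).
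\end{equation}
Moreover, $s_\beta s\ne s$ for $\beta\in\Delta_1$. If $\ell=2$, this holds because $q^2\ne1$. If $\ell$ is odd, then $\beta$ is a long root in type $A_n$ ($n\ge2$), $E_6$ or $G_2$. So some root pairs to $-1$ with $\beta^\vee$, and it suffices that $q\ne1$.

Let $\mathfrak a\subset R_k$ be the ideal generated by $\Delta_1$. For $\alpha\in\Delta_0$ we have $1_s\tau_\alpha=\partial_\alpha1_s$ in $E$, and $\partial_\alpha$ preserves $\mathfrak a$ by (\ref{div}). For $\beta\in\Delta_1$ we have $1_s\tau_\beta=\beta s_\beta1_{s_\beta s}$. Hence $\mathfrak a1_s\oplus\bigoplus_{t\ne s}R_k1_t$ is an $E$-submodule of $\bigoplus_tR_k1_t$. The quotient $R_k/\mathfrak a$ is killed by $1-1_s$, so
$$\dim E/(1-1_s)\ge\dim T-r_1.$$

Let $\mathfrak a'$ be the kernel of the finite homomorphism $K_k\to A/(1-1_s)$. For $\beta\in\Delta_1$, the element $1_s\tau_\beta1_{s_\beta s}\tau_\beta1_s$ equals $u_\beta1_s$ or $u_\beta u_{-\beta}1_s$. Thus $u_\beta^2\in\mathfrak a'$. For $\alpha\in\Delta_0$ we have $s_\alpha1_s=(\tau_\alpha u_\alpha-1)1_s\in A$, so $\mathfrak a'$ is stable under $s_\alpha$. Therefore
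$$\dim A/(1-1_s)\le\dim T-r_2.$$
This contradicts Lemma \ref{rigid} (2), and Theorem \ref{main1} is proved.\qed

\section{Proof of Theorem \ref{main2}}
Here $M=\Xt$. If $\ell$ is pretty good and $e\ell>h$, then Lemmas \ref{hecke} and \ref{ext} and Proposition \ref{iso} give a compatible isomorphism over $\OO$. The element $v$ corresponds to $[q]\theta_\delta\in K_\OO$, so it is sent to $[q]\AH(\delta)$. Reduction modulo $\ell$ gives the isomorphism over $k$.

For the converse we may assume that $\Lambda=k$. Dividing by $v-q$ and by $\delta$, we see from Theorem \ref{main1} that $\ell$ is pretty good. In particular, roots and coroots are non-zero modulo $\ell$, and $\mathbf E^\sharp_k=\cA(R^\sharp_k)$ by (\ref{tri}).

An involution $w\in W$ is a product of reflections in some number $m$ of orthogonal roots. These roots are independent modulo $\ell$, and so are their coroots. Hence $1-w$ has rank $m$ on $\Xt\otimes k$. By Minkowski's lemma, any non-trivial element acting trivially modulo $\ell$ would be an involution. So $W$ acts faithfully on $\Xt\otimes k$, and the reflections are the involutions for which this rank is one.

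Let $D$ be $K_k$ or $R^\sharp_k$; in both cases its cotangent space is $\Xt\otimes k$. Put $\Sigma':=\Sigma\cup\{\alpha\in\Phi;\ s_\alpha\in\Gamma\}$.

\begin{lemma}\label{recover}
The set of prime ideals $\{(c_\beta);\ \beta\in\Sigma'\}$ of $D1_s$ is determined by the pair of rings $P\subset\cA(D)$ and the idempotent $1_s$.
\end{lemma}
\begin{proof}
For a ring isomorphism $g:D1_s\to D1_t$, put
$$L(g):=\{\xi\in1_t\cA(D)1_s;\ \xi f=g(f)\xi\text{ for all }f\in D1_s\},$$
and define $L(g^{-1})$ likewise. By faithfulness, $L(g)\ne0$ if and only if $g$ is induced by some $w\in W$ with $ws=t$, and then $L(g)=\cA(D)\cap Qw1_s$. This recovers the action of $\Gamma$ on $D1_s$, and hence its reflections $s_\alpha$. The elements $f-s_\alpha f$ generate the ideal $(c_\alpha)$.

From $\varepsilon_\alpha s_\alpha=\sigma_\alpha\eta_\alpha-\varepsilon_\alpha$ and (\ref{tri}), we have
$$P\varepsilon_ww\subset\cA(D)\cap Qw\subset P\varepsilon_w\eta_w^{-1}w.$$
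No $c_{\alpha-\delta}$ divides any $c_\gamma$ with $\gamma\in\Phi$. So the height one primes containing $L(g^{-1})L(g)\subset D1_s$ are the prime factors of $\prod\varepsilon_\alpha\varepsilon_{-\alpha}1_s$, where the product is over $\{\alpha>0;\ w\alpha<0\}$. As $g$ varies, we obtain exactly the ideals $(c_{\alpha-\delta})$ with $\alpha(s)=q$.
\end{proof}

A compatible isomorphism sends $1_s$ to some $1_t$. Composing with an element of $W$, we obtain from Lemma \ref{recover} an isomorphism $K_k\cong R^\sharp_k$ which maps the set of ideals $(u_\beta)$, $\beta\in\Sigma'$, onto the set of ideals $(\beta)$, $\beta\in\Sigma'$. The first set is indexed without repetition by the elements of $\Sigma'$ up to sign. Hence so is the second.

For a subset $\Psi$ of this index set, the ideal $(u_\beta;\,\beta\in\Psi)$ has height equal to the rank of $\Psi$ over $\mathbb Q$. The ideal $(\beta;\,\beta\in\Psi)$ has height equal to the rank of $\Psi$ over $k$, which is no larger. The sums of these heights over all $\Psi$ agree. Therefore \emph{every subset of $\Sigma$ has the same rank over $k$ as over $\mathbb Q$}.

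Suppose that $e\ell\le h$. Take a component of $\Phi$ with Coxeter number $h$, simple roots $\alpha_1,\dots,\alpha_n$ and lowest root $\alpha_0$. Write $\sum_{i=0}^nm_i\alpha_i=0$ with $m_0=1$, so that $\sum m_i=h$. When the $m_i$ are listed in increasing order, each exceeds the preceding one by at most one. So every integer between $1$ and $h$ is a sum of some of them. Choose $\kappa_i\in\{0,1\}$ with $\sum\kappa_im_i=e\ell$, and choose $s$ with $\alpha_i(s)=q^{\kappa_i}$ for $1\le i\le n$. Since $q^{e\ell}=1$, this equality also holds for $i=0$. The elements $\beta_i:=\alpha_i-\kappa_i\delta$ then lie in $\Sigma$, and
$$\sum_{i=0}^nm_i\beta_i=-e\ell\,\delta.$$
They are independent over $\mathbb Q$ and dependent over $k$, which is a contradiction. Hence $e\ell>h$.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
The simple $E^\sharp_k$-modules correspond to the indecomposable graded projective $E_k$-modules up to shift. By the Krull--Schmidt property, these correspond to the indecomposable summands of $\pi^a_*k$ up to shift. So the first assertion follows from Theorem \ref{main1}. The second follows from Theorem \ref{main2}, since $[q]\AH(\delta)-\tilde q$ is a unit multiple of $\delta-c$ in $\OO[[\delta]]$.
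\end{proof}

{\small
\begin{thebibliography}{GKV}
\bibitem[AR]{AR} P. Achar and S. Riche, Modular perverse sheaves on flag varieties I: tilting and parity sheaves, arXiv:1401.7245.
\bibitem[BK]{BK} J. Brundan and A. Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras, Invent. Math. 178 (2009).
\bibitem[CG]{CG} N. Chriss and V. Ginzburg, Representation theory and complex geometry, Birkh\"auser, 1997.
\bibitem[De]{De} M. Demazure, Invariants sym\'etriques entiers des groupes de Weyl et torsion, Invent. Math. 21 (1973).
\bibitem[DS]{DS} V. Drinfeld and V. Sokolov, Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. 30 (1985).
\bibitem[GKV]{GKV} V. Ginzburg, M. Kapranov and E. Vasserot, Residue construction of Hecke algebras, Adv. Math. 128 (1997).
\bibitem[He]{He} S. Herpel, On the smoothness of centralizers in reductive groups, Trans. Amer. Math. Soc. 365 (2013).
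\bibitem[HM]{HM} J. Hu and A. Mathas, Seminormal forms and cyclotomic quiver Hecke algebras of type $A$, Math. Ann. 364 (2016).
\bibitem[Ka]{Ka} S. Kato, On the combinatorics of unramified admissible modules, Publ. Res. Inst. Math. Sci. 42 (2006).
\bibitem[KL]{KL} F. Kong and Z.-W. Li, The cyclotomic non-degenerate Hecke algebras of arbitrary Weyl groups, arXiv:2608.22016.
\bibitem[Ko]{Ko} B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, Amer. J. Math. 81 (1959).
\bibitem[L1]{L1} G. Lusztig, Affine Hecke algebras and their graded version, J. Amer. Math. Soc. 2 (1989).
\bibitem[L2]{L2} G. Lusztig, Cuspidal local systems and graded Hecke algebras II, CMS Conf. Proc. 16 (1995).
\bibitem[Ma]{Ma} R. Maksimau, Canonical basis, KLR algebras and parity sheaves, J. Algebra 422 (2015).
\bibitem[PW]{PW} L. Poulain d'Andecy and R. Walker, Affine Hecke algebras and generalisations of quiver Hecke algebras for type $B$, arXiv:1712.05592; Affine Hecke algebras of type $D$ and generalisations of quiver Hecke algebras, arXiv:1901.09978.
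\bibitem[Ro]{Ro} R. Rouquier, 2-Kac--Moody algebras, arXiv:0812.5023.
\bibitem[Sa]{Sa} J. Sauter, Generalized quiver Hecke algebras, arXiv:1306.3892.
\bibitem[So]{So} M. Solleveld, Graded Hecke algebras, constructible sheaves and the $p$-adic Kazhdan--Lusztig conjecture, arXiv:2106.03196.
\bibitem[Sp]{Sp} T. A. Springer, Some arithmetical results on semi-simple Lie algebras, Publ. Math. IH\'ES 30 (1966).
\bibitem[SS]{SS} T. A. Springer and R. Steinberg, Conjugacy classes, in Lecture Notes in Math. 131, Springer, 1970.
\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, Canonical bases and KLR-algebras, J. Reine Angew. Math. 659 (2011).
\bibitem[We]{We} B. Webster, On graded presentations of Hecke algebras and their generalizations, arXiv:1305.0599.
\end{thebibliography}}

\end{document}
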